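\documentclass[10pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Nat}{\mathbb{N}}
\newcommand{\restr}{\upharpoonright}
\newcommand{\pat}{\mathrm{pat}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Dis}{\mathrm{Dis}}
\newcommand{\Link}{\mathrm{Link}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Compression power and true arithmetic]{The compression power of
computably enumerable oracles and true arithmetic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The computably enumerable $LK$ degrees (equivalently, $LR$ degrees) rank
the computably enumerable sets by their power to compress finite strings
when they serve as oracles. We show that:\\
(a) the position of a set in this order is determined by the speed at which
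the halting probability relative to it converges;\\
(b) the first-order theory of this order is computably isomorphic to true
arithmetic.\\
Moreover every nontrivial initial segment of the order interprets arithmetic
with parameters, and so has an undecidable theory.
\end{abstract}
\maketitle

\section{Introduction}
An oracle may help a universal machine to find shorter descriptions of
strings. The reducibility $\leq_{LK}$ of Nies \cite{Nies} compares oracles
by the amount of help that they give. Its restriction to the computably
enumerable (c.e.) sets is one of the two subjects of the survey of
Barmpalias and Li \cite{BL}. The resulting structure resembles the c.e.\
Turing degrees in several ways, but it has been much harder to analyze. An
$LK$ reduction does not compute one set from another, and $A\oplus B$ need
not be a least upper bound of $A$ and $B$.

In this paper we determine:
\begin{itemize}
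\item[(a)] the feature of a c.e.\ set that is responsible for its
compression power;
\item[(b)] the complexity of the first-order theory of the c.e.\ $LK$ degrees.
\end{itemize}
The answer to (a) is a rate of convergence. It turns $LK$ reductions between
c.e.\ sets into inequalities between monotone functions, and we use it to
show that the theory in (b) is as complex as it could be.

Section \ref{se:back} fixes the notation. In Section \ref{se:results} we
state the results and relate them to earlier work. Section \ref{se:speed}
contains the answer to (a). In Section \ref{se:constr} we construct c.e.\
sets with a prescribed rate of convergence, and in Section \ref{se:frames}
we use them to express relations between sets of integers in the language of
partial orders. The answer to (b) is obtained in Sections \ref{se:arith}
and \ref{se:true}.

\section{Background on compression and halting probabilities}\label{se:back}
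\subsection{Complexity relative to an oracle}
Fix an optimal prefix-free oracle machine $U$, and let $K^X$ be prefix-free
complexity relative to $X$. We identify strings with numbers. We assume that
a computation which halts in $n$ steps has $n\geq1$, and that its program
length, its use and its output are at most $n$. The \emph{weight} of a
program $p$ is $2^{-|p|}$. Define
\[
A\leq_{LK}B\iff \exists c\,\forall x\ \big(K^B(x)\leq K^A(x)+c\big).
\]
By \cite{KMS} this is equivalent to $A\leq_{LR}B$, which says that every
sequence that is Martin-L\"of random relative to $B$ is also random relative
to $A$. The least degree $\mathbf 0$ consists of the sets that are low for
$K$.

We write $f\lesssim g$ if $f\leq cg$ for a constant $c$. The constant may
depend on the sets and constructions at hand, but never on running
variables such as $t$, $a$ or $j$. An \emph{$X$-c.e.\ measure} is a function
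$\mu:\Nat\to[0,\infty)$ with finite sum that is lower semicomputable
relative to $X$. The coding theorem (see \cite{DH}) says that
$\mu(n)\lesssim 2^{-K^X(n)}$ for each such $\mu$.

\subsection{The speed of convergence}
Let $h^X(n)$ be the total weight of the programs on which $U^X$ halts in
exactly $n$ steps. This is an $X$-computable rational. Let
$\Omega^X_t=\sum_{n\leq t}h^X(n)$, let $\Omega^X$ be the limit, and define
\[
T_X(t)=\Omega^X-\Omega^X_t,\qquad \tau(t)=T_\emptyset(t).
\]
We omit the superscript when $X=\emptyset$. A program with output $n$ runs
for at least $n$ steps, so the coding theorem gives
\begin{equation}\label{eq:tail}
\sum_{n>t}\mu(n)\lesssim T_X(t)\quad\text{for every $X$-c.e.\ measure $\mu$.}
\end{equation}
In particular $\tau\lesssim T_X$ for all $X$, and we may fix a function
$\zeta(s)=2^{-s-c}$, with $c\geq 1$ an integer, such that $\zeta\leq\tau$. We
call $T_X(t)/\tau(t)$ the \emph{gain} of $X$ at $t$. If $A\leq_{LK}B$ then
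$h^A(n)\lesssim 2^{-K^B(n)}$, so
\begin{equation}\label{eq:easy}
A\leq_{LK}B\ \Longrightarrow\ T_A\lesssim T_B.
\end{equation}

\section{Comparing the compression power of c.e.\ oracles}\label{se:results}
\subsection{Compression and running time}
The definition of $\leq_{LK}$ compares two oracles on every string.
It is natural to ask how much of this information matters.
\begin{equation}\label{eq:q1}
\parbox{10cm}{What must an oracle know in order to compress strings as well
as a given c.e.\ set?}
\end{equation}
It turns out that the oracle only needs to produce large numbers with
sufficient probability.
\begin{thm}\label{th:speed}
If $A$ is c.e.\ and $B$ is any set, then $A\leq_{LK}B$ if and only if
\[
\Omega^A-\Omega^A_t\ \lesssim\ \Omega^B-\Omega^B_t .
\]
\end{thm}
So the c.e.\ $LK$ degrees embed, as a partial order, into the distributive
lattice of nonincreasing positive functions under domination. The case
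$B=\emptyset$ can be derived from known results: a set with
$T_A\lesssim\tau$ is weakly low for $K$, hence low for $\Omega$
\cite{Miller}, and a $\Delta^0_2$ set with this property is low for $K$
\cite{HNS}. The condition in Theorem \ref{th:speed} has the same form as the
characterization of Solovay reducibility by the speed of approximations
\cite{CHKW}. See \cite{BS} for the connection of the latter with busy
beaver functions.

\subsection{The first-order theory}
The known facts about the c.e.\ $LK$ degrees concern particular
configurations. Splitting and non-splitting theorems were proved in
\cite{BLSo,BM}. Density between Turing comparable sets was proved in
\cite{BLSt}. Barmpalias \cite{Bar} showed that there are no minimal pairs,
and Diamondstone \cite{Dia} showed that any two low sets have a low c.e.\
upper bound. Further structural questions are discussed in
\cite[Section 4]{BL} and \cite[Section 9]{MN}. Behind them lies a general
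one.
\begin{equation}\label{eq:q2}
\parbox{10cm}{How complicated is the structure of the c.e.\ $LK$ degrees?
Is its theory decidable?}
\end{equation}
For the c.e.\ Turing degrees, undecidability is due to Harrington and Shelah
\cite{HS}, and equivalence with true arithmetic to Harrington and Slaman
(see \cite{NSS}). The Solovay degrees of left-c.e.\ reals have an
undecidable theory \cite{DHL}. For recent work on the theory of the $K$
degrees, see \cite{Wang}. We are not aware of an earlier undecidability
result for the c.e.\ $LK$ degrees.

\begin{thm}\label{th:local}
Let $\mathbf r$ be a nonzero c.e.\ $LK$ degree. Then $(\Nat,+,\times)$ is
interpretable with parameters in the partial order $[\mathbf 0,\mathbf r]$
of the c.e.\ $LK$ degrees below $\mathbf r$. Hence the theory of
$[\mathbf 0,\mathbf r]$ is undecidable.
\end{thm}

\begin{thm}\label{th:true}
The first-order theory of the partial order of the c.e.\ $LK$ degrees
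(equivalently, of the c.e.\ $LR$ degrees) is computably isomorphic to the
theory of $(\Nat,+,\times)$.
\end{thm}

The usual codings in the c.e.\ Turing degrees rely on the join operation,
which we do not have. Instead we code a set of integers by the places where
the gain of a c.e.\ set jumps. Common upper and lower bounds reveal enough
about unions and intersections of such sets to define a copy of arithmetic.
To remove the parameters we recognize the standard models by comparing
their initial segments with those of other coded models. This last idea is
taken from the study of the Turing degrees, see \cite{NSS}.

The degrees that we use for these comparisons need not lie below
$\mathbf r$. We do not know whether Theorem \ref{th:true} holds for every
interval $[\mathbf 0,\mathbf r]$ with $\mathbf r\neq\mathbf 0$.

\section{Proof of Theorem \ref{th:speed}}\label{se:speed}
From now on $\leq$ between sets means $\leq_{LK}$. Given an enumeration
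$A[s]$ of a c.e.\ set, a \emph{computation} is a program $p$ such that
$U^{A[s]}(p)$ halts within $s$ steps, together with the segment of $A[s]$
below the use. It has the weight of $p$. It is \emph{alive} from the first
such stage until $A$ changes below its use. It is \emph{true} if it stays
alive forever, and \emph{false} otherwise. The true computations correspond
exactly to the programs in the domain of $U^A$.

\subsection{The reduction}
By \eqref{eq:easy} only one direction remains. Suppose that $A$ is c.e.\
and $T_A\lesssim T_B$. List the computations as $\gamma_0,\gamma_1,\dots$
in order of appearance. For a true $\gamma_i$ let $d(i)\geq1$ be the first
stage at which $\gamma_i$ is alive and no false $\gamma_k$ with $k<i$ is
alive. The set $A$ computes which computations are true, and it computes
$d$. So by \eqref{eq:tail} there is an integer $c$ such that for all
$t\geq0$
\begin{equation}\label{eq:budget}
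\parbox{10cm}{the true computations $\gamma_i$ with $d(i)>t$ have total
weight less than $c\,T_B(t)$.}
\end{equation}

We enumerate a $B$-c.e.\ measure $\mu$. At stage $s\geq 1$ we receive the
amount $c\,h^B(s)$. We pay it to the computations that are alive, in order
of index, giving each as much as is needed to bring its total receipts up
to its weight. Any remainder is discarded. Whatever is paid to a
computation with output $x$ is added to $\mu(x)$. The sum of $\mu$ is at
most $c$.

Call a stage \emph{wasteful} if some amount is discarded or paid to a false
computation. Suppose that a true $\gamma_i$ is never paid in full. Then no
stage $s\geq d(i)$ is wasteful. Let $t$ be the last wasteful stage, or $0$
if there is none. Each true $\gamma_k$ with $d(k)\leq t$ is paid in full by
the end of stage $t$, because at that stage it precedes all the false
computations that are alive. Hence the entire amount $c\,T_B(t)$ that is
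received after stage $t$ goes to true computations $\gamma_k$ with
$d(k)>t$. This contradicts \eqref{eq:budget}.

So all true computations are paid in full, and $\mu(x)\geq 2^{-K^A(x)}$. By
the coding theorem $A\leq B$. This proves Theorem \ref{th:speed}, which we
use below without further mention.

\subsection{Two properties of the speed}
\begin{lem}\label{le:settle}
Let $X$ be c.e. If $X\restr n$ changes after stage $s$, then
$T_X(s)\gtrsim\tau(n)$.
\end{lem}
\begin{proof}
Apply \eqref{eq:tail} to the $X$-c.e.\ measure that puts the weight $h(k)$,
for each $k$, on the last stage at which $X\restr k$ changes.
\end{proof}

The second property is that a gain is never lost, apart from a
polylogarithmic factor.
\begin{lem}\label{le:boost}
Let $X$ be any set. If $k\geq1$, $t\leq t'$ and $T_X(t)\geq2^k\tau(t)$, then
$T_X(t')\gtrsim k^{-2}2^k\tau(t')$.
\end{lem}
\begin{proof}
For each $k$ keep a store, initially empty. At stage $s$ add $h^X(s)$ to
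it, and then withdraw $2^{k-1}h(s)$, or the whole store if it holds less.
Let $\mu_k(s)$ be the amount withdrawn. Then $\sum_kk^{-2}\mu_k$ is an
$X$-c.e.\ measure.

If $T_X(t')\geq T_X(t)/2$ we are done. Otherwise at least $2^{k-1}\tau(t)$
is added during the stages in $(t,t']$, and at most
$2^{k-1}(\tau(t)-\tau(t'))$ is withdrawn. What remains is enough for all
later withdrawals. Thus $\sum_{s>t'}\mu_k(s)=2^{k-1}\tau(t')$, and
\eqref{eq:tail} applies.
\end{proof}

\section{Computably enumerable sets of prescribed speed}\label{se:constr}
\subsection{The model}
We measure time by the progress of $\Omega$. If $\delta$ is a power of
$1/2$, a stage $s\geq1$ is a \emph{$\delta$-tick} if
$\lfloor\Omega_s/\delta\rfloor>\lfloor\Omega_{s-1}/\delta\rfloor$. Let
$t(\delta)$ be the last $\delta$-tick, or $0$ if there is none. This
function is $\emptyset'$-computable. We have $\tau(t(\delta))\leq\delta$,
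so $\delta<\tau(s)$ implies $t(\delta)>s$.

A \emph{scale} is a strictly decreasing sequence $(\delta_a)$ of powers of
$1/2$ with a computable approximation $\delta_a[s]$, by powers of $1/2$, in
which new values are small:
\begin{equation}\label{eq:scale}
\delta_a[s]<\zeta(s)\quad\text{whenever $s=0$ or
$\delta_a[s]\neq\delta_a[s-1]$.}
\end{equation}
Replacing $\delta_a[s]$ by $\min_{b\leq a}\delta_b[s]$ preserves
\eqref{eq:scale}, so we assume that $\delta_a[s]$ is nonincreasing in $a$.
We say that $s$ is an \emph{$a$-stage} if it is a $\delta_a[s]$-tick. Every
$a$-stage is an $(a+1)$-stage. Put $t_a=t(\delta_a)$. A quantity that
depends on $a$ is \emph{known at $t_a$} if it is the value at $(a,t_a)$ of
a total computable function.

\begin{lem}\label{le:scale}
Scales have the following properties.
\begin{itemize}
\item[(a)] The last $a$-stage is $t_a$, and $t_a>a$. All $\delta_b$ and
$t_b$ with $b\leq a$ are known at $t_a$.
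\item[(b)] $2^{-a}\delta_a\lesssim\tau(t_a)\leq\delta_a$.
\item[(c)] A computable subsequence of a scale is a scale. A scale remains
a scale if we insert, at computable positions, powers of $1/2$ that are
uniformly computable from the preceding terms and keep it strictly
decreasing.
\item[(d)] If $g$ is a $\emptyset'$-computable function from finite
sequences to positive rationals, there is a scale with
$\delta_a\leq g(\delta_0,\dots,\delta_{a-1})$ for all $a$.
\end{itemize}
\end{lem}
\begin{proof}
(a) If $\delta_a[s]$ takes its final value at stage $s$, then
$\delta_a<\tau(s)$, so $t_a>s$. Also $\delta_a<\zeta(a)$, so $t_a>a$. For
$b\leq a$ we have $t_b\leq t_a$, so $\delta_b=\delta_b[t_a]$ and $t_b$ is
the last $b$-stage up to $t_a$.

(b) In an interval of stages where $\delta_a[s]$ has the constant value
$\delta$, the number of $\delta$-ticks is at most $1+\Delta/\delta$, where
$\Delta$ is the increase of $\Omega_s$. By \eqref{eq:scale} the sum of
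$\delta_a[s]$ over all $a$-stages $s$ is therefore at most $2$. Apply
\eqref{eq:tail} to the measure that puts $2^{-a}\delta_a[s]$ on $s+1$, for
all $a$ and all $a$-stages $s$.

(c) The first claim is clear. Approximate an inserted term from the current
values of the preceding terms, and never by a value larger than these. It
changes only when one of them changes, so \eqref{eq:scale} holds.

(d) Keep the old value of $\delta_a$ as long as it is less than the current
value of $\delta_{a-1}$ and at most the current approximation to the bound.
Otherwise choose a new value below both of these and below $\zeta(s)$. By
induction on $a$ the values converge.
\end{proof}

The following proposition says that we can prescribe $T_A$, up to
exponential errors in the index. We call the pair $(w_a,\delta_a)$ a
\emph{job of weight $w_a$ at $\delta_a$}.

\begin{prop}\label{pr:real}
Let $(\delta_a)$ be a scale, and let $w_a\geq0$ be rationals, known at
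$t_a$, with $\sum_aw_a<\infty$. There is a c.e.\ set $A$ such that
\begin{gather}
T_A(t)\gtrsim w_a\ \text{ if $t<t_a$},\qquad
T_A(t)\gtrsim w_a\tau(t)/\delta_a\ \text{ if $t\geq t_a$},\label{eq:low}\\
T_A(t)\lesssim\tau(t)+\sum_a8^aw_a\min\{1,\tau(t)/\delta_a\}.\label{eq:up}
\end{gather}
\end{prop}
In both cases of \eqref{eq:low} we get
$T_A(t)\gtrsim w_a\min\{1,\tau(t)/\delta_a\}$. For Theorem \ref{th:true} we
also need a version that follows the speed of different c.e.\ sets on
different intervals.

\begin{prop}\label{pr:splice}
Let $\eps_0>\lambda_0>\eps_1>\lambda_1>\cdots$ be a scale with
$\eps_a\leq8^{-a}$. Put $e_a=t(\eps_a)$ and $\ell_a=t(\lambda_a)$, and
suppose that $e_a<\ell_a$. Let $(O_a)$ be a computable sequence of members
of a finite list of c.e.\ sets, such that $O_a\restr\ell_a$ has settled by
stage $e_{a+1}$. Let $w_a>0$ be rationals, known at $e_a$, with
$\sum_aw_a<\infty$ and
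\begin{equation}\label{eq:hyp}
T_O(\ell_a)=o(\eps_a^2w_{a+1})\quad\text{for every $O$ on the list.}
\end{equation}
There is a c.e.\ set $A$ such that $A\restr\ell_a$ has settled by stage
$e_{a+1}$, and
\begin{align}
T_A(t)&\gtrsim T_{O_a}(t)+w_a\tau(t)/\eps_a+w_{a+1}
&&\text{for $e_a\leq t<e_{a+1}$,}\label{eq:slow}\\
T_A(t)&\lesssim\eps_a^{-2}\,T_{O_a}(t)+\textstyle\sum_{b>a}2^bw_b
&&\text{for all $a$ and $t$.}\label{eq:sup}
\end{align}
\end{prop}

\subsection{Licenses, markers and tokens}
We prove both propositions by one construction. For Proposition
\ref{pr:splice} we take $\delta_a=\eps_a$, so that $t_a=e_a$. For
Proposition \ref{pr:real} we put $O_a=\emptyset$. Let $w_a[s]\geq 0$ be a
computable rational with $w_a[t_a]=w_a$. In Proposition \ref{pr:splice} let
$\ell_a[s]$ be the last $r\leq s$ that is a $\lambda_a[r]$-tick (or $0$).
This is nondecreasing in $s$ and equals $\ell_a$ for $s\geq\ell_a$.

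At each $a$-stage, job $a$ issues a \emph{license}, which allows the oracle
$A$ to put some weight on the current stage. A license has a \emph{marker}.
When the license is replaced, its marker enters $A$ and the weight is
recovered. In Proposition \ref{pr:splice} a license also has \emph{tokens},
which are positions of $A$ that hold a copy of $O_a$.

Changes in $A$ also let the universal machine recover weight. We limit this
by preserving computations, as in the cost function constructions of sets
that are low for $K$ (see \cite{DH}). The \emph{owner} of an alive
computation is the open license with the largest marker below its use, if
there is one. A license of job $a$ and weight $w$ is \emph{overloaded} if
the computations that it owns have total weight more than $2^aw$. A number
is \emph{fresh} if it exceeds the current stage and all numbers used so far.

\subsection{Construction of $A$}
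At stage $s\geq1$, if $s$ is an $a$-stage for some $a\leq s$, take the
least such $a$ and do the following.
\begin{itemize}
\item[(1)] \emph{Cancel} the open licenses of all jobs $b\geq a$: enumerate
their markers into $A$ and close them.
\item[(2)] (Only for Proposition \ref{pr:splice}.) If job $a-1$ has an open
license $L$, give a fresh token to each $k<\ell_{a-1}[s]$ that has no token
under $L$. Enumerate into $A$ the tokens under $L$ of the members of
$O_{a-1}[s]$.
\item[(3)] For $b=a,\dots,s$ in turn, if $w_b[s]>0$, open a license of job
$b$ with weight $w_b[s]$ and a fresh marker.
\end{itemize}
Then, in any case, as long as some open license is overloaded,
\emph{retire} it: close it without enumerating anything, and recompute the
owners.

\subsection{Verification}
Each job has at most one open license. The tokens of an open license lie
above its marker and below the markers of the open licenses of later jobs.
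Only markers and tokens of open licenses enter $A$. This gives the
following.
\begin{equation}\label{eq:owner}
\parbox{10.5cm}{An alive computation without an owner is true. One that is
owned by $L$ can only be destroyed by the marker or a present token of $L$,
or of a license of an earlier job that is now open.}
\end{equation}
Moreover, when a marker or token of an earlier job enters $A$, the license
$L$ is cancelled if it is still open.

Call a license \emph{correct} if $A$ never changes at or below its marker
after the license is opened. The oracle $A$ can decide this. If $w_a>0$,
let $L_a$ be the license of job $a$ that is opened at stage $t_a$. It is
correct, even if it is later retired. Every license that stays open forever
is one of the $L_a$.

\begin{lem}\label{le:correct}
The correct licenses have finite total weight.
\end{lem}
\begin{proof}
Those that stay open forever weigh at most $\sum_aw_a$. The others are
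retired. When a correct license of job $a$ and weight $w$ is retired, it
owns computations of weight more than $2^aw$, and these are true by
\eqref{eq:owner}. Later licenses of job $a$ have markers above the uses of
these computations and never own them. So the correct retired licenses of
job $a$ weigh at most $2^{-a}$ in total.
\end{proof}

Consider a correct license of job $a$ and weight $w$ that was opened at
stage $s$. Put weight $w$ on $s$. Also put $w\,h(n)/\delta_a[s]$ on each
$n>s$, until a further total of $w$ is spent. By Lemma \ref{le:correct},
doing this for all correct licenses defines an $A$-c.e.\ measure. For $L_a$
the allowance suffices for all $n>t_a$, as $\tau(t_a)\leq\delta_a$. So
\eqref{eq:tail} gives \eqref{eq:low}, for both constructions.

New markers are fresh, so the owner of a true computation eventually
stabilizes or disappears. By \eqref{eq:owner}, the halting times of the
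computations that ever lack an owner form a c.e.\ measure. Hence these
computations contribute $\lesssim\tau(t)$ to $T_A(t)$. Let $F_a(t)$ be the
contribution of the true computations whose final owner is $L_a$. It is $0$
unless $L_a$ stays open forever.

\begin{lem}\label{le:zone}
$F_a(t)\leq2^aw_a$ and $F_a(t)\lesssim8^aw_aT_{O_a}(t)/\delta_a$.
\end{lem}
\begin{proof}
The first bound holds since no open license is overloaded at the end of a
stage. Say that a computation owned by a license $L$ of job $a$ is
\emph{certified} if the tokens of $L$ below its use that belong to members
of $O_a$ are already in $A$. This can be decided with oracle $O_a$. By
\eqref{eq:owner}, a certified computation stays alive and owned by $L$ for
as long as $L$ is open. So if $L$ has weight $w$, the certified
computations that it ever owns at the end of a stage weigh at most $2^aw$
in total. Let $\nu_L$ be the distribution of this weight over their halting
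times, divided by $2^aw$.

Let $\nu_{a,n}=\nu_L$ if job $a$ has the open license $L$ at the end of
stage $n$, and let $\nu_{a,n}=0$ if it has none. For each $O$ on the list,
\[
\sum_{a:\,O_a=O}\ \sum_n2^{-a}h(n)\,\nu_{a,n}
\]
is an $O$-c.e.\ measure. Suppose that $L_a$ stays open forever. Then all
true computations that it owns are certified. Indeed, in Proposition
\ref{pr:real} there are no tokens, and in Proposition \ref{pr:splice} step
(2) at stage $e_{a+1}$ leaves the tokens of $L_a$ with an exact copy of
$O_a\restr\ell_a$. The terms with $n>t_a$ now show, by \eqref{eq:tail},
that
\[
T_{O_a}(t)\gtrsim2^{-a}\tau(t_a)\,F_a(t)/(2^aw_a).
\]
The second bound follows from Lemma \ref{le:scale}(b).
\end{proof}

Summing over $a$ gives \eqref{eq:up}, and Proposition \ref{pr:real} is
proved. We turn to the remaining claims of Proposition \ref{pr:splice}.
Every number that enters $A$ after stage $e_{a+1}$ was chosen fresh at a
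stage $\geq e_{a+1}\geq\ell_a$. So $A\restr\ell_a$ has settled by stage
$e_{a+1}$.

For \eqref{eq:sup}, fix $a$ and $n$. Consider the computations that have no
owner, or an owner of a job $b<a$, at the end of some stage $s\geq n$ such
that there is no $a$-stage in $(n,s]$. By \eqref{eq:owner} none of them
dies before the first $a$-stage after $n$, so they weigh at most $1$ in
total. Let $\nu'_{a,n}$ be the distribution of their halting times. For
$n>e_a$ they include all true computations with no final owner or with a
final owner $L_b$, $b<a$. Applying \eqref{eq:tail} to
$\sum_{a,n}2^{-a}h(n)\nu'_{a,n}$, we see that these contribute
$\lesssim2^a\tau(t)/\tau(e_a)\lesssim4^a\tau(t)/\eps_a$ to $T_A(t)$. Add
the second bound of Lemma \ref{le:zone} for $F_a$, and the first for the
$F_b$ with $b>a$. Since $8^a\leq1/\eps_a$, we get \eqref{eq:sup}.

Next we show that $L_{a+1}$ is not retired when $a$ is large. If it is
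retired, it owns at that moment true computations of weight more than
$w_{a+1}$. Their halting times exceed $e_{a+1}\geq\ell_a$, and they end up
with no owner or with an owner $L_b$, $b\leq a$. So by Lemma \ref{le:zone}
\[
w_{a+1}\lesssim\tau(\ell_a)+\sum_{b\leq a}8^b\eps_b^{-1}T_{O_b}(\ell_a)
\lesssim\eps_a^{-2}\max_OT_O(\ell_a).
\]
By \eqref{eq:hyp} this happens for only finitely many $a$.

Finally, for each correct license of weight $w$ opened at stage $s$,
simulate $U$ with the oracle that is read in $A$ from the tokens of this
license. A query waits until it has a token. Put the weight of each program
that halts after more than $s$ steps on its halting time, until a total of
$w$ is spent. This defines an $A$-c.e.\ measure. For large $a$ the tokens
of $L_a$ hold $O_a\restr\ell_a$, and
$T_{O_a}(e_a)\leq T_{O_a}(\ell_{a-1})\leq w_a$ by \eqref{eq:hyp}. So the
allowance of $L_a$ suffices, and
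$T_A(t)\gtrsim T_{O_a}(t)-T_{O_a}(\ell_a)$ for $t\geq e_a$. Since
$T_{O_a}(\ell_a)\lesssim w_{a+1}$, this and \eqref{eq:low} give
\eqref{eq:slow}. The proof of Proposition \ref{pr:splice} is complete.

\section{Coding sets of integers by gains}\label{se:frames}
\subsection{Frames}
A \emph{frame} is a scale $\sigma_0>\delta_0>\sigma_1>\delta_1>\cdots$ such
that, with $G_0=2$, $H_j=\sigma_j/\delta_j$ and $G_{j+1}=H_j^4$, we have
\[
H_j\geq G_j^{20}\qquad\text{and}\qquad G_{j+1}^{20}\,\sigma_{j+1}\leq\delta_j .
\]
Frames exist by Lemma \ref{le:scale}(d). Fix one for this section. We call
the indices $j$ \emph{cells}. By Lemma \ref{le:scale}(c) we may insert
$\delta'_j=\delta_j/H_j$ and $\delta''_j=\delta_j/H_j^2$ after $\delta_j$.
Let $t_j,t'_j,t''_j$ denote $t(\delta_j),t(\delta'_j),t(\delta''_j)$.

Since $G_j\geq2^{80^j}$, any factor that is exponential in $j$ or
polynomial in $\log G_j$ is dominated by every fixed positive power of
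$G_j$. We use this freely. The effect of later cells is controlled by
\begin{equation}\label{eq:later}
\sum_{i>j}G_i^{15}\sigma_i\lesssim2^{-j}\delta''_j\lesssim\tau(t''_j).
\end{equation}
The \emph{patterns} of a set $X$ are the sets of cells
\[
\pat_p(X)=\{j\ |\ T_X(t_j)\geq G_j^p\delta_j\}.
\]

\begin{lem}\label{le:pers}
Let $X$ be any set, $Z$ a set of cells and $p\geq1$.
\begin{itemize}
\item[(a)] If $T_X(t_j)\gtrsim G_j^p\delta_j$ for $j\in Z$, then
$T_X(t)\gtrsim G_j^{p-1/2}\min\{\delta_j,\tau(t)\}$ for $j\in Z$ and all $t$.
\item[(b)] If $T_X(t_j)\lesssim G_j^p\delta_j$ for $j\in Z$, then
$T_X(t)\lesssim G_j^{p+1}\tau(t)$ for $j\in Z$ and $t\leq t_j$.
\end{itemize}
\end{lem}
\begin{proof}
For (a), use monotonicity if $t\leq t_j$, and Lemma \ref{le:boost} if
$t\geq t_j$. For (b), a gain of $G_j^{p+1}$ at some $t\leq t_j$ gives
$T_X(t_j)\gtrsim G_j^{p+1/2}2^{-j}\delta_j$ by Lemmas \ref{le:boost} and
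\ref{le:scale}(b). This is possible for only finitely many $j\in Z$.
\end{proof}

We now obtain several c.e.\ sets from Proposition \ref{pr:real}, each time
using the part of the scale at which we place jobs. Let $Z$ be a computable
set of cells and $q\in\{6,10\}$. Let $f$ be \emph{admissible}, that is,
computable and nondecreasing with $i\leq f(i)\leq2i+2$. Let $k(j)$ be the
largest $k$ with $f(k)<j$. Jobs that are not mentioned have weight $0$.
\[
\begin{array}{c|l}
\text{set}&\text{job for cell $j$}\\ \hline
\Theta&\text{weight $\sigma_j/G_j$ at $\delta_j$}\\
A_Z&\text{weight $\sigma_j/G_j^2$ at $\delta_j$, if $j\in Z$}\\
Q_{Z,q}&\text{weight $G_j^q\delta_j$ at $\delta_j$, if $j\in Z$}\\
P_f&\text{weight $H_{k(j)}\sigma_j$ at $\sigma_j$, if $k(j)$ exists}
\end{array}
\]
Put $\beta_j(t)=\min\{\sigma_j,H_j\tau(t)\}$. By \eqref{eq:low} and
\eqref{eq:up},
\begin{equation}\label{eq:canon}
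T_{A_Z}\lesssim\tau+\sup_{j\in Z}\beta_j,\qquad A_Z\leq\Theta,\qquad
Z\subseteq^*\pat_{11}(A_Z),
\end{equation}
where $\subseteq^*$ is inclusion up to finitely many exceptions. Separating
the earlier and the later cells in \eqref{eq:up}, we also get, for all $j$
and $t$,
\begin{equation}\label{eq:top}
T_\Theta(t)\lesssim G_j\tau(t)+G_j^{-1/2}\beta_j(t)+\sigma_{j+1}.
\end{equation}

The point of the bound $\Theta$ is that the patterns of a c.e.\ set below
it can be estimated in time to be used in further constructions.
\begin{lem}\label{le:est}
If $X\leq\Theta$ is c.e., there are rationals $E_j(X)$, known at $t''_j$,
such that $0\leq T_X(t_j)-E_j(X)\leq\delta_j$ for almost all $j$.
\end{lem}
\begin{proof}
By \eqref{eq:top} we have $T_X(t'_j)\lesssim G_j^{-1/2}\delta_j$ and
$T_X(t''_j)\lesssim G_j^{-1/2}\delta'_j=o(\tau(t'_j))$. So by Lemma
\ref{le:settle}, for almost all $j$ the segment $X\restr t'_j$ has settled
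by stage $t''_j$. Let $E_j(X)$ be the weight of the programs that halt with
oracle $X[t''_j]$ in more than $t_j$ and at most $t'_j$ steps. Then
$E_j(X)=T_X(t_j)-T_X(t'_j)$ for almost all $j$.
\end{proof}

\subsection{Common upper bounds}
Let $p\in\{3,7\}$, and let $Y$ be a set of cells such that the membership
of $j$ in $Y$ is known at $t''_j$. Let $W_{Y,p}$ be given by Proposition
\ref{pr:real} with two jobs for cell $j$: one of weight $G_j^{p+1}\sigma_j$
at $\sigma_j$, and one of weight $v_j$ at $\delta''_j$, where
\[
v_j=G_j^{p+1}\delta_j\ \text{ if $j\in Y$},\qquad
v_j=\sigma_j\ \text{ if $j\notin Y$}.
\]

\begin{lem}\label{le:notch}
Let $W=W_{Y,p}$. Then $T_W(t_j)\lesssim G_j^{p+2}\delta_j$ for $j\in Y$. If
$X\leq\Theta$ is c.e.\ and $T_X(t_j)\lesssim G_j^p\delta_j$ for $j\in Y$,
then $X\leq W$.
\end{lem}
\begin{proof}
Evaluate \eqref{eq:up} at $t_j$ for $j\in Y$. The cells $i<j$ contribute
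$\lesssim\sum_{i<j}64^iH_i^3\delta_j\lesssim G_j\delta_j$. Cell $j$
contributes $\lesssim64^jG_j^{p+1}\delta_j$, and the later cells contribute
$\lesssim\delta_j$ by \eqref{eq:later}. This proves the first claim.

For the second, let $t(\sigma_j)\leq t<t(\sigma_{j+1})$. By \eqref{eq:low},
\[
T_W(t)\gtrsim G_j^{p+1}\tau(t)+\min\{v_j,H_j\tau(t)\}+\sigma_{j+1}.
\]
If $j\notin Y$, this dominates $T_X(t)$ by \eqref{eq:top}. If $j\in Y$ and
$t\geq t_j$, it does so by \eqref{eq:top} together with
$T_X(t)\lesssim v_j$. If $j\in Y$ and $t\leq t_j$, it does so by Lemma
\ref{le:pers}(b).
\end{proof}

Let $\Cov(X_1,\dots,X_m;Q)$ say that every c.e.\ common upper bound of
$X_1,\dots,X_m$ is above $Q$. This is a first-order property of the
degrees. It expresses that the patterns of the $X_i$ cover a given set.

\begin{lem}\label{le:cov}
Let $X_1,\dots,X_m\leq\Theta$ be c.e. Then
\[
Z\subseteq^*\bigcup_i\pat_{q+1}(X_i)\ \Longrightarrow\
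\Cov(X_1,\dots,X_m;Q_{Z,q})\ \Longrightarrow\
Z\subseteq^*\bigcup_i\pat_{q-3}(X_i).
\]
\end{lem}
\begin{proof}
Under the first condition, any common upper bound $B$ has
$T_B(t_j)\gtrsim G_j^{q+1}\delta_j$ for $j\in Z$. By \eqref{eq:up} and Lemma
\ref{le:pers}(a),
\[
T_{Q_{Z,q}}\lesssim\tau+\sum_{j\in Z}8^jG_j^q\min\{\delta_j,\tau\}
\lesssim T_B .
\]

For the second implication, let $p=q-3$ and let $Y$ consist of the cells
$j$ with $E_j(X_i)<G_j^p\delta_j$ for all $i$. By Lemmas \ref{le:est} and
\ref{le:notch}, $W_{Y,p}$ is a common upper bound of the $X_i$. If the
conclusion fails, then $Y\cap Z$ is infinite. For $j\in Y\cap Z$ we have
$T_{W_{Y,p}}(t_j)\lesssim G_j^{q-1}\delta_j$, while
$T_{Q_{Z,q}}(t_j)\gtrsim2^{-j}G_j^q\delta_j$. So
$Q_{Z,q}\not\leq W_{Y,p}$.
\end{proof}

\subsection{Common lower bounds}
Let $\Dis(X,X';P)$ say that every c.e.\ common lower bound of $X$ and $X'$
is below $P$. Two cells $i,i'$ are \emph{$f$-close} if
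$\max\{i,i'\}\leq f(\min\{i,i'\})$. Two sets of cells $Z,Z'$ are
\emph{$f$-separated} if $Z\times Z'$ contains only finitely many $f$-close
pairs. For the identity function this means that $Z\cap Z'$ is finite.

\begin{lem}\label{le:dis}
Let $f$ be admissible.
\begin{itemize}
\item[(a)] If $Z,Z'$ are computable and $f$-separated, then
$\Dis(A_Z,A_{Z'};P_f)$.
\item[(b)] If $X,X'\leq\Theta$ are c.e.\ and $\Dis(X,X';P_f)$, then
$\pat_3(X)$ and $\pat_3(X')$ are $f$-separated.
\end{itemize}
\end{lem}
\begin{proof}
(a) By \eqref{eq:canon}, a common lower bound $B$ satisfies
\[
T_B\lesssim\tau+\sup\{\min\{\beta_i,\beta_{i'}\}\ |\ i\in Z,\ i'\in Z'\}.
\]
The finitely many close pairs contribute $\lesssim\tau$. If $i,i'$ are not
close and, say, $i<i'$, then $k(i')\geq i$. So by \eqref{eq:low}
\[
\min\{\beta_i,\beta_{i'}\}\leq\min\{H_i\tau,\sigma_{i'}\}
\leq H_{k(i')}\min\{\tau,\sigma_{i'}\}\lesssim T_{P_f}.
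\]

(b) Let $Y=\{j\ |\ E_j(X)\geq G_j^3\delta_j/2\}$, and define $Y'$ from $X'$
in the same way. Then $\pat_3(X)\subseteq^*Y$, and
$T_X(t_j)\gtrsim G_j^3\delta_j$ for $j\in Y$. The same holds for $X'$ and
$Y'$. Call a cell $m$ \emph{active} if there is $i\leq m$ with $m\leq f(i)$
such that one of $i,m$ is in $Y$ and the other is in $Y'$. Let $i(m)$ be
the least such $i$. All this is known at $t''_m$. Let $B$ be given by
Proposition \ref{pr:real} with a job of weight $G_{i(m)}^2\delta''_m$ at
$\delta''_m$ for each active $m$.

If $m$ is active, one of $i(m),m$ is in $Y$. In either case Lemma
\ref{le:pers}(a) gives $T_X\gtrsim G_{i(m)}^{5/2}\min\{\delta_m,\tau\}$.
Since $i(m)\geq m/2-1$, the series $\sum_m8^mG_{i(m)}^{-1/2}$ converges. So
$B\leq X$ by \eqref{eq:up}, and likewise $B\leq X'$.

Suppose that the two patterns are not $f$-separated. Then infinitely many
cells are active. Take a large active $m$, and let $i=i(m)$. For $j\leq m$
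we have $f(k(j))<j\leq f(i)$ whenever $k(j)$ exists, so $k(j)<i$. By
\eqref{eq:up} and \eqref{eq:later},
\[
T_{P_f}(t''_m)\lesssim8^mH_{i-1}\,\tau(t''_m)\lesssim G_i\,\tau(t''_m).
\]
But $T_B(t''_m)\gtrsim G_i^2\,\tau(t''_m)$ by \eqref{eq:low}. Hence
$B\not\leq P_f$.
\end{proof}

\section{Proof of Theorem \ref{th:local}}\label{se:arith}
\subsection{A frame below a given degree}
Let $R$ be a c.e.\ set of nonzero degree. We use a frame with
$H_j=G_j^{20}$, so that $G_j$ and $H_j$ are computable. The gain of $R$ is
unbounded by Theorem \ref{th:speed}. With oracle $\emptyset'$ we can
therefore search for a point where it exceeds any given number. By Lemma
\ref{le:boost} there is a $\emptyset'$-computable sequence $(b_j)$ such
that $T_R(t)\geq G_{j+1}\tau(t)$ for all $t\geq b_j$. By Lemma
\ref{le:scale}(c) and (d), there is a frame with $H_j=G_j^{20}$ and
$G_j^9\sigma_j\leq\tau(b_j)$.

Every set $A$ that was built in Section \ref{se:frames}, including those in
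the proofs, satisfies
\[
T_A(t)\lesssim\tau(t)+\sum_j64^j\min\{G_j^8\sigma_j,\ H_j^3\tau(t)\}.
\]
The $j$th term is at most $64^j\tau(t)/G_j$ if $t<b_j$, and at most
$64^jT_R(t)/H_j$ if $t\geq b_j$. So all these sets are below $R$.
Consequently Lemmas \ref{le:cov} and \ref{le:dis} remain true when the
quantifiers in $\Cov$ and $\Dis$ are restricted to the degrees below $R$.
In this section we read all formulas in this way.

\subsection{The numbers}
Divide the cells into consecutive blocks $I_1,I_2,\dots$ with $|I_n|=n$.
The \emph{value} of a cell $i\in I_n$ is $\max I_n-i$. For a set of cells
$Z$, let $Z^{<k}$, $Z^{=k}$ and $Z^{\geq k}$ consist of its cells of value
$<k$, $=k$ and $\geq k$ respectively. For $e\in\{0,1\}$ let $Z_e$ be the
union of the blocks $I_n$ with $n\equiv e\pmod2$. Let $Z_*$ consist of the
first cells of the blocks in $Z_0$. For $i\in I_n$ define
\[
f_e(i)=i+n+1\ \text{ if $i\in Z_e$},\qquad
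f_e(i)=\max I_n\ \text{ otherwise}.
\]
In the first case $f_e(i)$ is the cell of $I_{n+1}$ that has the same value
as $i$. The functions $f_0,f_1$ are admissible.

A \emph{code} is a tuple $(B_0,C_0,B_1,C_1)$ of c.e.\ sets below $\Theta$
such that $\Cov(C_0;Q_{Z_*,10})$ and, for $e=0,1$,
\[
\Cov(B_e,C_e;Q_{Z_e,10})\qquad\text{and}\qquad\Dis(C_e,B_{1-e};P_{f_e}).
\]

\begin{lem}\label{le:code}
For each code there is a number $k$, its \emph{value}, such that for
$p=3$ and $p=7$
\[
Z_0\cap\pat_p(B_0)=^*Z_0^{<k}\qquad\text{and}\qquad
Z_0\cap\pat_p(C_0)=^*Z_0^{\geq k}.
\]
Every $k\in\Nat$ is the value of a code.
\end{lem}
\begin{proof}
Let $Y_B=\bigcup_e(Z_e\cap\pat_3(B_e))$, and define $Y_C$ similarly. By
Lemmas \ref{le:cov} and \ref{le:dis}(b), the following hold outside
finitely many blocks. Every cell is in $Y_B\cup Y_C$. The set $Y_C$ meets
every block of $Z_0$. If $Y_C$ contains a cell of $I_n$ of value $v$, then
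$Y_B$ contains no cell of $I_{n+1}$ of value $\geq v$.

Let $k_n$ be the least value of a cell in $Y_C\cap I_n$. If $n$ is large
and $k_n$ exists, then $Y_B\cap I_{n+1}$ contains only cells of value
$<k_n$. So the cell of value $k_n$ in $I_{n+1}$ is in $Y_C$, and
$k_{n+1}\leq k_n$. Hence $k_n$ is eventually equal to a constant $k$. In
almost all blocks, $Y_B$ then contains only cells of value $<k$ and $Y_C$
only cells of value $\geq k$. Since $\pat_7\subseteq\pat_3$ and
$Z_0\subseteq^*\pat_7(B_0)\cup\pat_7(C_0)$, the first claim follows.

Given $k$, take $B_e=A_{Z_e^{<k}}$ and $C_e=A_{Z_e^{\geq k}}$. The
conditions $\Cov$ hold by \eqref{eq:canon} and Lemma \ref{le:cov}. A cell
of $Z_e^{\geq k}$ can be $f_e$-close to a cell of $Z_{1-e}$ only if the
latter lies in the next block and has value $\geq k$. So the conditions
$\Dis$ hold by Lemma \ref{le:dis}(a). This tuple is a code. By
\eqref{eq:canon} and the first claim, its value is $k$.
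\end{proof}

\subsection{Order and divisibility}
Below, $B^k$ and $C^k$ denote the components $B_0$ and $C_0$ of an
arbitrary code of value $k$. We claim that $k\leq l$ if and only if there
are c.e.\ sets $X,X'\leq\Theta$ with
\begin{equation}\label{eq:order}
\Cov(X,C^k;Q_{Z_0,6}),\qquad\Cov(X',B^l;Q_{Z_0,6}),\qquad
\Dis(X,X';P_{\mathrm{id}}).
\end{equation}
If \eqref{eq:order} holds, Lemmas \ref{le:cov} and \ref{le:code} give
$Z_0^{<k}\subseteq^*\pat_3(X)$ and $Z_0^{\geq l}\subseteq^*\pat_3(X')$. By
Lemma \ref{le:dis}(b) the sets $Z_0^{<k}$ and $Z_0^{\geq l}$ have finite
intersection, so $k\leq l$. Conversely, if $k\leq l$, then
$X=A_{Z_0^{<k}}$ and $X'=A_{Z_0^{\geq l}}$ satisfy \eqref{eq:order}, by
Lemma \ref{le:cov} and Lemma \ref{le:dis}(a). Here we use the case $p=7$ of
Lemma \ref{le:code}. So the order of the values is definable, and hence so
are equality and successor.

Computably assign each pair $(k,l)$ such that $k$ divides $l$ to infinitely
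many blocks $I_n\subseteq Z_0$ with $n>k,l$, using each block at most once.
If $I_n$ is assigned to $(k,l)$, put its cell of value $k$ into a set $M$
and its cell of value $l$ into a set $N$. Let $g(i)$ be the last cell in
the block of $i$. This function is admissible, and two cells are $g$-close
exactly when they lie in the same block. Thus $M^{=k}$ and $N^{=l}$ are
$g$-separated if and only if $k$ does not divide $l$.

It follows that $k$ does not divide $l$ if and only if there are c.e.\ sets
$X,X'\leq\Theta$ with
\[
\Cov(X,B^k,C^{k+1};Q_{M,6}),\qquad\Cov(X',B^l,C^{l+1};Q_{N,6}),\qquad
\Dis(X,X';P_g).
\]
Indeed, as above, the first two conditions force
$M^{=k}\subseteq^*\pat_3(X)$ and $N^{=l}\subseteq^*\pat_3(X')$, and they
are satisfied by $X=A_{M^{=k}}$ and $X'=A_{N^{=l}}$. The claim follows from
the two parts of Lemma \ref{le:dis}.

By a theorem of Julia Robinson \cite{Rob}, addition and multiplication of
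positive integers are first-order definable from successor and
divisibility. So we have an interpretation of $(\Nat,+,\times)$ in the
degrees below $R$. It uses finitely many parameters, and its formulas do
not depend on $R$.

Let $\mathrm{PA}^-$ be the finitely axiomatized theory of the nonnegative
parts of discretely ordered rings. Consider the sentences of arithmetic
that hold in every model of $\mathrm{PA}^-$ which is given by these
formulas, with any parameters below $R$. They form a consistent extension
of $\mathrm{PA}^-$, which is therefore undecidable. It reduces to the
theory of the degrees below $R$. This proves Theorem \ref{th:local}.

We record one more property of this interpretation. Let $S_k$ be the set of
the first components of the codes of value at most $k$.
\begin{equation}\label{eq:cut}
\parbox{10cm}{For each $k$ there is a c.e.\ set below $R$ that is an upper
bound of $S_k$ but not of $S_{k+1}$.}
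\end{equation}
Take $W_{Y,3}$ with $Y=Z_0^{=k}$. By Lemma \ref{le:code}, $Y$ has finite
intersection with $\pat_3(B)$ for each $B\in S_k$, while
$Y\subseteq^*\pat_7(B^{k+1})$. So \eqref{eq:cut} follows from Lemma
\ref{le:notch}.

\section{Proof of Theorem \ref{th:true}}\label{se:true}
\subsection{Recognizing the standard models}
Take arbitrary parameters below a c.e.\ set $R$, and evaluate the formulas
of Section \ref{se:arith} in the degrees below $R$. We say that the result
$\NN$ is an \emph{$R$-model} if it is a model of $\mathrm{PA}^-$, modulo
the defined equality, and \eqref{eq:cut} holds for all its elements $k$.
This is a first-order condition on $R$ and the parameters. We have shown
that there is a standard $R$-model for every $R$ of nonzero degree.

From now on $\Cov$ and $\Dis$ quantify over all c.e.\ degrees. Let $\NN$
and $\NN'$ be $R$-models, with the associated sets $S_a$ and $S'_b$. Given
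four more parameters $D,D',\Theta,P$, let $\Link(a,b)$ say that there are
c.e.\ sets $X,X'\leq\Theta$ such that
\[
\forall V\in S_a\ \Cov(D,X;V),\qquad\forall V\in S'_b\ \Cov(D',X';V),\qquad
\Dis(X,X';P).
\]

\begin{prop}\label{pr:link}
There is a c.e.\ set $R$ of nonzero degree with the following property. For
any $R$-models $\NN,\NN'$ and any standard $n\geq1$, there are
$D,D',\Theta,P$ such that for all standard $a,b\leq n$
\[
\Link(a,b)\iff a+b\leq n.
\]
\end{prop}

We first derive the theorem. Call an $R$-model $\NN$ \emph{short} if for
every $R$-model $\NN'$ and every $a^*\in\NN$ there are $b^*\in\NN'$ and
parameters $D,D',\Theta,P$ for which the sets
\[
\{b\leq b^*\ |\ \Link(a,b)\},\qquad a\leq a^*,
\]
are pairwise distinct. This is a first-order condition. If $R$ has nonzero
degree, we can take $\NN'$ to be standard. Then there are only finitely many
such sets, so every short $R$-model is standard. On the other hand, if $R$
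is as in Proposition \ref{pr:link}, then every standard $R$-model is short.

Hence a sentence of arithmetic is true if and only if it holds in some
short $R$-model, for some $R$ of nonzero degree. This is a many-one
reduction of true arithmetic to the theory of the c.e.\ $LK$ degrees. There
is also a reduction in the other direction, because $\leq_{LK}$ is an
arithmetical relation on c.e.\ indices. By padding, both reductions can be
made one-one, and Myhill's isomorphism theorem gives Theorem \ref{th:true}.
It remains to prove Proposition \ref{pr:link}.

\subsection{Construction of the parameters}
Let $R$ be the set $\Theta$ of some frame. Its gain at $t_j$ is
$\gtrsim H_j/G_j$, so its degree is nonzero. If $X\leq R$ is c.e., then
$T_X(t''_j)\lesssim2^{-j}$ by \eqref{eq:top}, and the sequence $(t''_j)$ is
$\emptyset'$-computable. So $\emptyset'$ computes $T_X(t)$ to any precision,
uniformly in $t$. We have no further use for this frame.

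Let $\NN,\NN'$ and $n$ be given. For $i<n$ use \eqref{eq:cut} to choose an
upper bound $C_i\leq R$ of $S_i$ and a set $V_i\in S_{i+1}$ with
$V_i\not\leq C_i$. Choose $C'_i,V'_i$ for $\NN'$ in the same way. By
Theorem \ref{th:speed} the ratios $T_{V_i}/T_{C_i}$ and $T_{V'_i}/T_{C'_i}$
are unbounded. Let $c(j)$ be the remainder of $j$ modulo $n$, and let
$c'(j)=n-1-c(j)$.

We choose a scale
\[
\cdots>\sigma_j>\eps_j>\eta_j>\lambda_j>\delta_j>\sigma_{j+1}>\cdots
\]
Define $G_j,H_j$ from the $\sigma_j,\delta_j$ as in Section
\ref{se:frames}, and put $e_j=t(\eps_j)$, $\ell_j=t(\lambda_j)$ and
$t_j=t(\delta_j)$. We require the following.
\begin{itemize}
\item[(1)] $G_j^{20}\sigma_j\leq\delta_{j-1}$ for $j\geq 1$.
\item[(2)] $\eps_j\leq\sigma_j/G_j^{20}$ and $T_R(e_j)\leq\sigma_j/G_j^2$.
\item[(3)] There are $m_j,m'_j>e_j$ with
$\eta_j\leq\eps_j^4\,\tau(\max\{m_j,m'_j\})$ and
\[
T_{V_{c(j)}}(m_j)>\eps_j^{-5}\,T_{C_{c(j)}}(m_j),\qquad
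T_{V'_{c'(j)}}(m'_j)>\eps_j^{-5}\,T_{C'_{c'(j)}}(m'_j).
\]
\item[(4)] $T_R(\ell_j)\leq\eps_j^3\eta_j$.
\item[(5)] $t_j>\ell_j$, and all $C_i\restr\ell_j$ and $C'_i\restr\ell_j$
have settled by stage $t_j$.
\end{itemize}
Each requirement is met once the term in question lies below a bound that
$\emptyset'$ computes from the earlier terms. For (3) the oracle first
searches for $m_j$ and $m'_j$. So the scale exists by Lemma
\ref{le:scale}(d). The terms $\sigma_j,\delta_j$ form a frame, and we take
$\Theta$ and $P=P_{\mathrm{id}}$ from it. Since $\lambda_j<\eta_j$, we have
$e_j<m_j,m'_j<\ell_j<t_j\leq e_{j+1}$.

Let $D$ be given by Proposition \ref{pr:splice} with $O_j=C_{c(j)}$,
$w_0=1$ and $w_{j+1}=\eta_j$. Condition \eqref{eq:hyp} follows from (4).
Then $D\restr\ell_j$ has settled by stage $e_{j+1}$, and
\begin{align}
T_D(t)&\gtrsim T_{C_{c(j)}}(t)+\eta_j&&\text{for $e_j\leq t<e_{j+1}$,}
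\label{eq:Dlow}\\
T_D(t)&\lesssim\eps_j^{-2}\,T_{C_{c(j)}}(t)+2^j\eta_j&&\text{for all $t$.}
\label{eq:Dup}
\end{align}
Define $D'$ in the same way from the sets $C'_{c'(j)}$.

\subsection{Verification}
For $a\leq n$ let $J_a=\{j\ |\ c(j)<a\}$.

\begin{lem}\label{le:enough}
$\Cov(D,A_{J_a};V)$ holds for all $V\in S_a$.
\end{lem}
\begin{proof}
It suffices to show that $T_V\lesssim T_D+T_{A_{J_a}}$. Let
$e_j\leq t<e_{j+1}$. If $j\notin J_a$ then $V\leq C_{c(j)}$, and
\eqref{eq:Dlow} applies. Let $j\in J_a$, and recall that $V\leq R$. If
$t<t_j$, then $T_R(t)\leq\sigma_j/G_j^2\lesssim T_{A_{J_a}}(t)$ by (2) and
\eqref{eq:low}. If $t\geq t_j$, then $T_R(t)\leq\eta_j\lesssim T_D(t)$ by
(4) and \eqref{eq:Dlow}.
\end{proof}

\begin{lem}\label{le:needed}
If $X\leq\Theta$ is c.e.\ and $\Cov(D,X;V)$ holds for all $V\in S_a$, then
$J_a\subseteq^*\pat_3(X)$.
\end{lem}
\begin{proof}
Let $Y=\{j\ |\ E_j(X)<G_j^3\delta_j\}$. By Lemma \ref{le:est}, $Y$ contains
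almost all cells outside $\pat_3(X)$, and $T_X(t_j)\lesssim G_j^3\delta_j$
for $j\in Y$. We apply Proposition \ref{pr:splice} again, now with $O_j=D$
for all $j$, with $w_0=1$, and with
\[
w_{j+1}=\eps_j^{-3}\eta_j\ \text{ if $j\in Y$},\qquad
w_{j+1}=\sigma_j\ \text{ if $j\notin Y$}.
\]
The weight $w_{j+1}$ is known at $e_{j+1}$, since $e_{j+1}\geq t''_j$. By
(3) we have $\eps_j^{-3}\eta_j\leq w_{j+1}\leq\sigma_j$ in both cases. By
\eqref{eq:Dup} and (4) we have
$T_D(\ell_j)\lesssim2^j\eta_j=o(\eta_j/\eps_j)$, so \eqref{eq:hyp} holds.
Let $B$ be the resulting set. By \eqref{eq:slow}, $D\leq B$.

We check that $X\leq B$. Let $j\geq1$ and $e_j\leq t<e_{j+1}$. As
$w_j\geq\eta_{j-1}>\sigma_j\geq G_j^{20}\eps_j$, \eqref{eq:slow} gives
\[
T_B(t)\gtrsim G_j^{20}\tau(t)+w_{j+1}.
\]
If $j\notin Y$, then
$T_X(t)\lesssim G_j\eps_j+\sigma_j\lesssim w_{j+1}$ by \eqref{eq:top}. If
$j\in Y$ and $t\leq t_j$, then $T_X(t)\lesssim G_j^4\tau(t)$ by Lemma
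\ref{le:pers}(b). If $j\in Y$ and $t\geq t_j$, then
$T_X(t)\lesssim G_j^3\delta_j\leq\eps_j^{-3}\eta_j=w_{j+1}$. So $X\leq B$,
and by hypothesis $V_i\leq B$ for all $i<a$.

Now let $j\in Y$. By \eqref{eq:later} and (3),
\[
\sum_{i>j}2^iw_i\lesssim2^j\eps_j^{-3}\eta_j+\delta_j
\lesssim\eps_j^{-4}\eta_j\leq\tau(m_j).
\]
So \eqref{eq:sup}, \eqref{eq:Dup} and (3) give
\[
T_B(m_j)\lesssim\eps_j^{-2}\,T_D(m_j)+\tau(m_j)
\lesssim\eps_j^{-4}\,T_{C_{c(j)}}(m_j)\leq\eps_j\,T_{V_{c(j)}}(m_j).
\]
If $Y\cap J_a$ were infinite, infinitely many of its members would have the
same remainder $i<a$, and we would get $V_i\not\leq B$. So $Y\cap J_a$ is
finite, which proves the lemma.
\end{proof}

The same two lemmas hold for $D'$, $S'_b$ and $J'_b=\{j\ |\ c'(j)<b\}$. The
sets $J_a$ and $J'_b$ are disjoint if $a+b\leq n$, and otherwise their
intersection is infinite. If $a+b\leq n$, then $X=A_{J_a}$ and
$X'=A_{J'_b}$ witness $\Link(a,b)$, by Lemmas \ref{le:enough} and
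\ref{le:dis}(a). Conversely, if $\Link(a,b)$ holds, then $J_a\cap J'_b$ is
finite by Lemmas \ref{le:needed} and \ref{le:dis}(b), so $a+b\leq n$. This
completes the proof of Proposition \ref{pr:link}, and hence of Theorem
\ref{th:true}.

\end{document}
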